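\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\f}{\rightarrow}
\newcommand{\tr}{\triangleright}
\newcommand{\mr}{\blacktriangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\cxty}{\mathit{cxty}}
\newcommand{\val}{\mathit{val}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\EE}{\mathcal{E}^4}

\begin{document}

\begin{center}
{\Large\bf Reduction lengths and representable functions for the $\la$-calculus with positive recursive types}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simply typed $\la$-calculus remains strongly normalizing when positive recursive equations on types are added. Mendler proved this with candidates of reducibility, and David and Nour proved it in Peano arithmetic. We determine the exact power of this calculus. The functions that it represents on Church numerals are those of the Grzegorczyk class $\EE$. If the arguments and the result must be numerals over the same recursive type, they are the polynomially bounded functions of $\EE$. The longest reductions of the typable terms of size $n$ have a length given by $\Theta(n)$ iterations of the tower function, and convertibility is complete for the fast-growing class $\mathbf{F}_4$.
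\end{abstract}

\section{Introduction}

A recursive type is a solution of an equation $X=F$, where $X$ may occur in $F$. Such equations are the usual way to type data structures, but some of them destroy normalization: with $X=X\f o$, the term $(\la x.(x\;x)\;\;\la x.(x\;x))$ is typable. Mendler \cite{Men} found the exact condition for strong normalization: $X$ must occur only positively in the types equal to $X$. His proof interprets $X$ as a fixed point of an operator on candidates of reducibility, and it does not tell how much the calculus can compute.

For simple types, much is known on this question. The functions represented with the numerals over an atom are the extended polynomials (Schwichtenberg \cite{Sch76}). If the arguments and the result are numerals over other types, one gets more functions. They are all elementary, but subtraction is not among them (Fortune, Leivant \& O'Donnell \cite{FLO}, Zakrzewski \cite{Zak}). The longest reductions are measured by a tower of exponentials (Schwichtenberg \cite{Sch91}, Beckmann \cite{Bec}), and convertibility is complete for the class {\sc Tower} (Statman \cite{Sta}, see also \cite{Ngu}).

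For positive recursive types, David and Nour \cite{DN07} showed that Peano arithmetic is enough to prove strong normalization, and they raised the problem of extending Schwichtenberg's characterization. To our knowledge this problem has remained open, and no explicit bound on the reductions has been given. We solve the problem and give matching bounds. Let $T(n)$ be a tower of $n$ twos and let $W(n)$ be the $n$-th iterate of $T$ at $1$.

\begin{itemize}
\item The longest reductions of the typable terms of size $n$ have length $W(\Theta(n))$ (theorems \ref{upper} and \ref{length}). In particular, they are primitive recursively bounded.
\item The representable functions are exactly those of $\EE$, the class generated by $T$ (theorem \ref{main}). This is also the class found by Leivant \cite{Lei} for a quite different system, finitely stratified polymorphism.
\item Convertibility is complete for $\mathbf{F}_4$, the class that follows {\sc Tower} in Schmitz's hierarchy \cite{Schm} (theorem \ref{conv}).
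\item When the arguments and the result are numerals over the same recursive type, the representable functions are exactly the polynomially bounded functions of $\EE$ (theorem \ref{strict}).
\end{itemize}

The upper bounds come from an idea used by David and Nour \cite{DN05} for the symmetric $\la\mu$-calculus. They show that the $\mu\mu'$-reduction terminates without any help from types. The reason is that, when $(M\;N)$ is reduced, the pieces of $M$ and the pieces of $N$ stay on two distinct sides, and each new interaction goes deeper into one of them. Types are needed only for the other redexes. A cycle of type equations puts us in the same situation: the types do not decrease, but the polarities, already used in \cite{DN07}, keep two sides apart. The new point is to apply this idea to all the redexes at once. We write the whole term on a line in such a way that, inside a cycle of equations, a created redex always spans a longer segment than the redex that created it. This way of following polarities is close in spirit to Lamarche's essential nets \cite{Lam}. The other tools are classical: the elimination of redexes degree by degree, which goes back to Turing \cite{Gan}, and the non-erasing reductions of Nederpelt \cite{Ned} and Klop \cite{Klo}.

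Section \ref{s2} presents the calculus. The upper bound on reductions is proved in section \ref{s3} and the lower bound in section \ref{s4}. Section \ref{s5} characterizes the representable functions and treats convertibility. Section \ref{s6} deals with numerals of a single type, and section \ref{s7} lists some remaining questions.

\section{The $\la$-calculus with positive recursive types}\label{s2}

\subsection{The un-typed calculus}

The terms are given by $M::=x\mid\la x.M\mid(M\;M)$. We write $\tr$ for one step of $\beta$-reduction and $\simeq$ for $\beta\eta$-equality. The number of nodes of the syntax tree of $M$ is $\cxty(M)$, and the length of its longest $\beta$-reduction is $\eta(M)$. A step of reduction at most squares $\cxty(M)$. The Church numeral $\ov n$ is $\la s\,z.(s^n\;z)$, where $(s^n\;z)$ means $(s\;(\dots(s\;z)))$ with $n$ occurrences of $s$.

\subsection{The typed calculus}

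It is convenient to present a set of equations as a graph.

\begin{definition}\rm
\begin{enumerate}
\item A {\em system} is a finite set whose elements are called types. A type is either an {\em atom} or an {\em arrow}. An arrow $A$ has a left component $B$ and a right component $C$, which are types of the system, and we write $A=B\f C$. Distinct arrows have distinct pairs of components.
\item A {\em path} is a sequence of steps, each going from an arrow to one of its components. It is {\em odd} if it has an odd number of left steps. The system is {\em positive} if no closed path is odd.
\item A type is {\em recursive} if it lies on a non-empty closed path. A type $A$ {\em ends with} $B$ if a path with only right steps leads from $A$ to $B$.
\end{enumerate}
\end{definition}

The typing rules are the usual ones.
$$
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma,x:B\vdash M:C}{\Gamma\vdash\la x.M:B\f C}\qquad
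\frac{\Gamma\vdash M:B\f C\quad\Gamma\vdash N:B}{\Gamma\vdash(M\;N):C}
$$
A term is {\em typable} if it has a type in some positive system. A {\em typed term} is a term given with a derivation, so that each sub-term has a type. Types are preserved by reduction. From now on all systems are positive.

\medskip\noindent{\bf Remarks}

\begin{enumerate}
\item A system may be enlarged by a new arrow between two of its types, since this creates no closed path. We do so without mention. We may also add several new types, each with a sign, provided that a step between two new types changes the sign exactly when it is a left step.

\item This is Mendler's calculus, as presented in \cite{DN07}. There, $\approx$ is the congruence generated by equations $X_i\approx F_i$, and $X\approx U$ must imply that $X$ is positive in $U$. Given a derivation, consider the $\approx$-classes of the sub-expressions of its types and of the equations. They form a system, because $U\f V\approx U'\f V'$ implies $U\approx U'$ and $V\approx V'$ \cite{DN07}. A non-empty closed path meets the class of some variable $X$, since otherwise the least size of a representative would decrease at each step. If the path were odd, we would get $X\approx U$ with a negative occurrence of $X$ in $U$.

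Conversely, read a positive system as a set of equations, with one variable for each arrow. If $X\approx U$, each occurrence of $X$ in $U$ gives a closed path, so it is positive.
\end{enumerate}

\begin{definition}\rm
Two types are in the same {\em class} if each can be reached from the other by a path. The {\em rank} of $A$ is the largest number of classes of arrows met by a path starting from $A$. The {\em height} of a system is the largest rank of its types.
\end{definition}

The rank of a component of $A$ is at most the rank of $A$, with equality exactly when both are in the same class. The next lemma is the partition into polarities of \cite{DN07}.

\begin{lemma}\label{sign}
Each type $A$ can be given a sign $\eps(A)\in\{1,-1\}$ so that, for $A=B\f C$, we have $\eps(B)=-\eps(A)$ if $B$ has the rank of $A$, and $\eps(C)=\eps(A)$ if $C$ has the rank of $A$. The sign of one type in each class can be chosen freely.
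\end{lemma}

\begin{proof}
Choose a type $A_0$ in a class. Two paths from $A_0$ to a type $A$ of this class have the same parity, since both can be closed by the same path. Let $\eps(A)$ be $-\eps(A_0)$ if they are odd and $\eps(A_0)$ otherwise. \qed
\end{proof}

\subsection{The representable functions}

Let $T(0)=1$, $T(n+1)=2^{T(n)}$, $\tau(n)=T(n+1)$ and $W(n)=T^n(1)$. An exponent on a function denotes iteration. We use the following standard description of the Grzegorczyk class $\EE$ (see \cite{Odi,Ros}): {\em a function $\varphi(n_1,\dots,n_p)$ is in $\EE$ iff, for some $k$, it is computed by a register machine in at most $\tau^k(n_1+\dots+n_p)$ steps.} Turing machines give the same class.

\begin{definition}\rm
Let $\Nat_A=(A\f A)\f(A\f A)$. A closed term $F$ of type $\Nat_{A_1}\f\dots\f\Nat_{A_p}\f\Nat_B$ {\em represents} $\varphi$ if $(F\;\ov{n_1}\dots\ov{n_p})\simeq\ov{\varphi(n_1,\dots,n_p)}$ for all $n_1,\dots,n_p$. A function is {\em representable} if it has such a term in some positive system. When all the $A_i$ are equal to $A$, we write the type as $\Nat_A^p\f\Nat_B$.
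\end{definition}

If the $A_i$ and $B$ are all the same atom, the normal form of $F$ is simply typed and the equations bring nothing. So some freedom in the types is necessary. The convention above is the one of \cite{FLO}.

\section{Each rank costs at most one tower of exponentials}\label{s3}

The proof has three ingredients.

\noindent - We use a reduction that erases nothing. It is then enough to bound the size of one normal form (lemma \ref{memory}).

\noindent - Contracting a redex never creates a redex of higher rank, but it may create one of the same rank. To control these, we put integer labels on the term (lemma \ref{line}) so that such a redex is always wider than its creator (lemma \ref{crux}).

\noindent - The narrowest redexes can be eliminated at the cost of one exponential (lemma \ref{round}). A term of size $n$ has fewer than $n$ possible widths, so a whole rank costs one tower.

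\begin{definition}\rm
We extend the terms with a construction $M\{N\}$, called a {\em memory}, whose type is the type of $M$. Every term can be written uniquely as $KL$, where $L$ is a possibly empty list $\{N_1\}\dots\{N_j\}$ and $K$ is not a memory. We call $K$ its {\em kernel}. The reduction $\mr$ is generated, in any context, by
$$((\la x.P)L\;\;N)\;\mr\;P[x:=N]\{N\}L.$$
\end{definition}

This form of the rule is the one of Barenbaum \& Sottile \cite{BS}. The rules, one for each length of $L$, are left-linear and do not overlap. They form an orthogonal combinatory reduction system, and such systems are confluent \cite{Klo,KOR}.

\begin{lemma}\label{memory}
Let $M$ be a term without memories. Assume $M\mr^*N$ where $N$ is $\mr$-normal. Then $\eta(M)$ and the size of the $\beta$-normal form of $M$ are at most $\cxty(N)$.
\end{lemma}

\begin{proof}
Let $|P|$ be obtained by replacing, in $P$, each memory $Q\{R\}$ by $Q$. If $|P|\tr Q$, then $P\mr P'$ for some $P'$ such that $|P'|=Q$. Each $\mr$-step strictly increases the number of memories. So a $\beta$-reduction of $M$ of length $l$ gives $M\mr^*M'$ where $M'$ has at least $l$ memories. By confluence $M'\mr^*N$, and thus $l\leq\cxty(N)$. Finally $|N|$ is the $\beta$-normal form of $M$. \qed
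\end{proof}

The {\em main type} of an abstraction is its type, and the main type of an application $(P\;Q)$ is the type of $P$. The rank of such a node, in particular of a redex, is the rank of its main type. We fix a rank $k\geq1$.

\begin{definition}\rm\label{lab}
A {\em labelling} of a typed term gives an integer to each abstraction and each application of rank $k$. We write $\la^ax.P$ and $(P\;Q)^b$. When the term is reduced, the copies of a node keep its label.
\begin{enumerate}
\item The {\em value} of a sub-term whose type has rank $k$ is given by
$$\val(\la^ax.P)=a,\qquad\val((P\;Q)^b)=b,\qquad\val(P\{Q\})=\val(P),$$
and by $\val(x)=-a$ if $x$ is bound by $\la^a$. In all the other cases, and whenever the type does not have rank $k$, the value is $-\infty$. When a sub-term is considered by itself, its variables keep their values.
\item A labelled term is {\em correct} if
\begin{itemize}
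\item $\val(P)<a$ for each sub-term $\la^ax.P$,
\item $\val(P)<b$ and $\val(Q)<-b$ for each sub-term $(P\;Q)^b$.
\end{itemize}
\item The {\em width} of a redex $((\la^ax.P)L\;\;N)^b$ is $b-a$. In a correct term it is at least $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{line}
Every typed term $M$ has a correct labelling in which each label has the form $\eps(A)\,p$, where $A$ is the main type of the node and $1\leq p\leq\cxty(M)$.
\end{lemma}

\begin{proof}
We put the nodes of $M$ on a line, by recursion on $M$. Let $u$ be a node of rank $k$ with main type $A$.
\begin{itemize}
\item If $\eps(A)=1$ and $u$ is an abstraction, its whole body comes before $u$.
\item If $\eps(A)=1$ and $u$ is an application, the function comes before $u$ and the argument comes after $u$.
\item If $\eps(A)=-1$, we exchange ``before'' and ``after''.
\end{itemize}
Any other node is followed by its immediate sub-terms, one after the other. Let $p(u)$ be the position of $u$. We give $u$ the label $\eps(A)\,p(u)$.

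Let $P$ be an immediate sub-term of a labelled node $u$, with $\val(P)\neq-\infty$. Its type $B$ has rank $k$. Let $w$ be the root of the kernel of $P$ or, if this kernel is a variable, its binder. Lemma \ref{sign} gives three facts:
\begin{itemize}
\item the condition on $P$ at $u$ is $\val(P)<\eps(B)\,p(u)$,
\item $\val(P)=\eps(B)\,p(w)$,
\item $P$ comes before $u$ if $\eps(B)=1$, and after $u$ if $\eps(B)=-1$.
\end{itemize}
So we must show that $w$ comes before $u$ if $\eps(B)=1$ and after $u$ otherwise. If $w$ is in $P$, this is the third fact. Otherwise $w$ is a binder, whose main type $B\f C$ has sign $-\eps(B)$. Thus $w$ comes before its body if $\eps(B)=1$ and after it otherwise. It remains to see that $u$ is in this body. If not, $u=w$ and $P$ is the body. Then $C=B$, and lemma \ref{sign} gives $\eps(B)=-\eps(B)$, which is impossible. \qed
\end{proof}

\begin{lemma}\label{replace}
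In a correct term, replace some disjoint sub-terms by correct terms having the same types and no greater values. The result is correct and its value has not increased.
\end{lemma}

\begin{proof}
By induction on the term. The value of a compound term either does not depend on its sub-terms or is the value of one of them, and the conditions of correctness are upper bounds on values. \qed
\end{proof}

\begin{lemma}\label{crux}
Let $M$ be correct and let $M'$ be obtained by contracting a redex $R$ of rank at most $k$.
\begin{enumerate}
\item $M'$ is correct.
\item Let $R_1$ be a redex of $M'$ that is not a copy, with the same main type and labels, of a redex of $M$. Then the rank of $R_1$ is at most the rank of $R$. If it is $k$, then $R_1$ is strictly wider than $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=((\la x.P)L\;\;N)$ and let $R'=P[x:=N]\{N\}L$.

(1) If $R$ has rank less than $k$, then $x$, $N$, $R$ and $R'$ all have value $-\infty$, and we apply lemma \ref{replace} twice. Otherwise, let $a$ be the label of the abstraction and $b$ the label of the application. Correctness gives
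$$a<b,\qquad\val(P)<a,\qquad\val(N)<-b<-a.$$
If the type of $x$ has rank $k$, then $\val(N)<-a=\val(x)$. If not, both values are $-\infty$. By lemma \ref{replace}, $R'$ is correct and $\val(R')\leq\val(P)<a$. If the type of $R$ has rank $k$, then $\val(R')<b=\val(R)$. If not, both values are $-\infty$. By lemma \ref{replace} again, $M'$ is correct.

(2) $R_1$ is a copy of an application $(U\;V)$ of $M$. Since it is not a copy of a redex, the kernel of $U$ is either $x$ or $R$. In both cases, the main type of $R_1$ is a component of the main type of $R$, and this gives the first claim. Assume that $R_1$ has rank $k$, so that $R$ also has rank $k$. Let $a'$ be the label of the abstraction of $R_1$ and $b'$ the label of its application.
\begin{itemize}
\item If the kernel of $U$ is $x$, then $-a=\val(U)<b'$ and $a'=\val(N)<-b$.
\item If the kernel of $U$ is $R$, then $b=\val(U)<b'$ and $a'=\val(R')<a$.
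\end{itemize}
In both cases $b'-a'>b-a$. \qed
\end{proof}

\begin{lemma}\label{round}
Let $M$ be correct. Assume that all its redexes of rank $k$ have width at least $d$. Then $M$ reduces, by contracting redexes of rank $k$, to a term $M^\circ$ such that $\cxty(M^\circ)<2^{\cxty(M)}$ and all the redexes of rank $k$ of $M^\circ$ have width greater than $d$.
\end{lemma}

\begin{proof}
By induction on $M$. Let $x^\circ=x$, $(\la x.P)^\circ=\la x.P^\circ$ and $(P\{Q\})^\circ=P^\circ\{Q^\circ\}$. If $M=(P\;Q)$, then $M\mr^*(P^\circ\;Q^\circ)$. By lemma \ref{crux}, this term is correct and its redexes of rank $k$ have width at least $d$. By the induction hypothesis, only its root can be such a redex of width $d$. If it is, we contract it to get $M^\circ$, and lemma \ref{crux} shows that no such redex remains. Otherwise we let $M^\circ=(P^\circ\;Q^\circ)$.

The bound on the size is clear for variables and abstractions. In the two other cases, let $m=\cxty(P^\circ)$ and $m'=\cxty(Q^\circ)$. Then $\cxty(M^\circ)$ is at most $m+m'+1$ or $mm'+1$. Both are at most $(m+1)(m'+1)\leq2^{\cxty(P)+\cxty(Q)}$. \qed
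\end{proof}

\begin{lemma}\label{rank}
Let $M$ be a typed term with no redex of rank greater than $k$. Then $M\mr^*M'$, where all the redexes of $M'$ have rank less than $k$ and $2\,\cxty(M')\leq T(2\,\cxty(M))$.
\end{lemma}

\begin{proof}
Let $n=\cxty(M)$ and label $M$ by lemma \ref{line}. The abstraction and the application of a redex have the same main type, so their labels have the same sign. Thus, in every reduct of $M$, the widths are at most $n-1$. Apply lemma \ref{round} for $d=1,\dots,n-1$. The resulting term $M'$ has no redex of rank $k$ and, by lemma \ref{crux}, none of greater rank. Since $n\leq T(n)$, we have $\cxty(M')\leq T(2n-1)$, and $2\,T(2n-1)\leq T(2n)$. \qed
\end{proof}

\begin{theorem}\label{upper}
Let $M$ be typed in a positive system of height $h$. Then $\eta(M)$ and the size of the normal form of $M$ are at most $T^h(2\,\cxty(M))$.
\end{theorem}

\begin{proof}
Apply lemma \ref{rank} for $k=h,\dots,1$, and then lemma \ref{memory}. \qed
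\end{proof}

\section{The upper bound is reached}\label{s4}

We show that $\tau$ is represented by a term whose result may be a numeral over any type $A$. This term can then be composed with itself.

The numeral $\ov{T(n)}$ is obtained from $(\ov2\;\ov2\dots\ov2)$, but the simple types of this term depend on $n$. They would all embed in a solution of $D=D\f D$, which is not positive. We use instead two types $D$ and $E$ of opposite signs, which behave as if $D=E\f D$ and $E=D\f E$. There is no exact conversion from one to the other. However, $j$ iterations of a fixed term give a conversion that is correct up to depth $j$, and this is enough. These conversions imitate the finite projections of Scott's model $D_\infty$ (see \cite{Wad}). Functions are coded as in Plotkin's call-by-name translation \cite{Plo}.

\begin{definition}\rm
Let $A$ be a type. We add new types $D$ and $E$ such that
$$D=((E\f D)\f A)\f A,\qquad E=((D\f E)\f A)\f A,$$
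and we let $A^\sharp=(E\f D)\f(D\f E)\f(D\f A)\f A$.
\end{definition}

The system remains positive: give the sign $1$ to $D$, $E\f D$ and $(D\f E)\f A$, and the sign $-1$ to the three symmetric types.

Fix two variables $f:A\f A$ and $x:A$. We use the following abbreviations. Each typing also holds with $D$ and $E$ exchanged.
$$
\begin{array}{lll}
\op{fun}(F)=\la k.(k\;F)&:D&\mbox{if }F:E\f D\\
p\bullet q=\la k.(p\;\la v.(v\;q\;k))&:D&\mbox{if }p:D,\ q:E\\
\op{in}(a)=\la k.a&:D&\mbox{if }a:A\\
\op{out}(p)=(p\;\la v.x)&:A&\mbox{if }p:D\\
\op{up}(c)=\la q.\op{fun}(\la y.(c\;(q\bullet(c\;y))))&:E\f D\quad&\mbox{if }c:E\f D\\
\op{two}(c)=\op{fun}(\la g.\op{fun}(\la y.(c\;(g\bullet(c\;(g\bullet(c\;y)))))))\quad&:D&\mbox{if }c:E\f D
\end{array}
$$
We have $\op{fun}(F)\bullet q\simeq(F\;q)$ and $\op{out}(\op{in}(a))\simeq a$. Let
$$
\begin{array}{ll}
c_0=\la q.\op{in}(\op{out}(q)),&c_{j+1}=\op{up}(c_j),\\
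e_0=\la p.\op{out}\big((p\bullet\op{fun}(\la y.\op{in}(f\;\op{out}(y))))\bullet\op{in}(x)\big),\quad&e_{j+1}=\la p.(e_j\;(p\bullet\op{two}(c_j))).
\end{array}
$$
The terms $c_j$ have both types $E\f D$ and $D\f E$, and the terms $e_j$ have type $D\f A$.

\begin{definition}\rm
The relations $\sim_j$ between un-typed terms are defined as follows.
\begin{itemize}
\item $p\sim_0u$ iff $\op{out}(p)\simeq u$.
\item $p\sim_{j+1}u$ iff $p\bullet q\sim_j(u\;w)$ whenever $q\sim_jw$.
\end{itemize}
\end{definition}

These relations are invariant under $\simeq$ on both sides.

\begin{lemma}\label{rel}
\begin{enumerate}
\item If $p\sim_ju$, then $(c_j\;p)\sim_ju$.
\item $\op{two}(c_j)\sim_{j+2}\ov2$.
\item If $p\sim_{j+2}u$, then $(e_j\;p)\simeq(u\;\ov2\dots\ov2\;f\;x)$ with $j$ copies of $\ov2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $j$. For $j=0$, we have $\op{out}(c_0\;p)\simeq\op{out}(p)$. Assume $p\sim_{j+1}u$ and $q\sim_jw$. Then $(c_{j+1}\;p)\bullet q\simeq(c_j\;(p\bullet(c_j\;q)))$. By the induction hypothesis, used twice, this term is related by $\sim_j$ to $(u\;w)$.

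(2) Assume $g\sim_{j+1}u$ and $y\sim_jw$. Then $(\op{two}(c_j)\bullet g)\bullet y\simeq(c_j\;(g\bullet(c_j\;(g\bullet(c_j\;y)))))$. By (1), this term is related by $\sim_j$ to $(u\;(u\;w))\simeq(\ov2\;u\;w)$.

(3) By induction on $j$. For $j=0$, note that $\op{fun}(\la y.\op{in}(f\;\op{out}(y)))\sim_1f$ and $\op{in}(x)\sim_0x$. If $p\sim_{j+3}u$, then $p\bullet\op{two}(c_j)\sim_{j+2}(u\;\ov2)$ by (2), and we apply the induction hypothesis. \qed
\end{proof}

\begin{lemma}\label{tow}
There is a closed term $\op{Tow}$ that has the type $\Nat_{A^\sharp}\f\Nat_A$ for every $A$ and such that $(\op{Tow}\;\ov n)\simeq\ov{\tau(n)}$ for every $n$.
\end{lemma}

\begin{proof}
Let
$$
\begin{array}{lll}
\op{Step}&=\la r\,c\,d\,e.(r\;\op{up}(c)\;\op{up}(d)\;\la p.(e\;(p\bullet\op{two}(d))))\quad&:A^\sharp\f A^\sharp,\\
\op{Fin}&=\la c\,d\,e.(e\;\op{two}(c))&:A^\sharp,\\
\op{Tow}&=\la n\,f\,x.(n\;\op{Step}\;\op{Fin}\;c_0\;c_0\;e_0)&:\Nat_{A^\sharp}\f\Nat_A.
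\end{array}
$$
We have $(\op{Step}\;r\;c_j\;c_j\;e_j)\simeq(r\;c_{j+1}\;c_{j+1}\;e_{j+1})$. Therefore $(\op{Tow}\;\ov n\;f\;x)\simeq(e_n\;\op{two}(c_n))$. By lemma \ref{rel}, this is $(\ov2\dots\ov2\;f\;x)$ with $n+1$ copies of $\ov2$. Since $(\ov m\;\ov2)\simeq\ov{2^m}$, it is $(\ov{T(n+1)}\;f\;x)$. \qed
\end{proof}

\begin{theorem}\label{length}
Let $\ell(n)$ be the maximum of $\eta(M)$ over the typable terms $M$ such that $\cxty(M)\leq n$. There is a constant $c$ such that, for all large $n$,
$$W(\lfloor n/c\rfloor)\leq\ell(n)\leq W(3n).$$
\end{theorem}

\begin{proof}
Let $M$ be typed, with $\cxty(M)\leq n$. Turn into an atom each type that is not the main type of a node of $M$. The derivation remains valid, the system remains positive, and it now has at most $n$ arrows. By theorem \ref{upper}, $\eta(M)\leq T^n(2n)\leq T^n(W(2n))=W(3n)$.

For the lower bound, let $M_k=(\op{Tow}^k\;\ov0)$ with $k\geq1$. By lemma \ref{tow} this term is typable, and its normal form has size at least $\tau^k(0)\geq W(k)$. Its own size is at most $c'k$ for a constant $c'$. A step at most squares the size, so $(c'k)^{2^{\eta(M_k)}}\geq W(k)=T(W(k-1))$. For large $k$, this implies $\eta(M_k)\geq W(k-1)$. \qed
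\end{proof}

\noindent{\bf Remark}

This also locates the strength of Mendler's theorem. The inductions of section \ref{s3}, and those of the usual proof of confluence by parallel reductions, are on primitive recursive statements. So primitive recursive arithmetic proves that the reductions of each typed term are bounded. By theorem \ref{length}, this statement cannot be proved in a sound theory whose provably recursive functions are in $\EE$, such as $I\Delta_0$ with the totality of $T$.

\section{The representable functions are those of $\EE$}\label{s5}

Lemma \ref{tow} provides large numerals. We use them as clocks for a register machine, whose registers contain Scott numerals. Since each argument is needed at two different types, we first show how to change the type of a numeral.

\begin{definition}\rm
In a given context, $B$ is a {\em retract} of $A$ if there are terms $I:B\f A$ and $J:A\f B$ such that $(J\;(I\;y))\simeq y$ for a fresh variable $y$. For $N:\Nat_A$, we then let
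$$N{\downarrow}=\la f\,x.(J\;(N\;\la a.(I\;(f\;(J\;a)))\;(I\;x))):\Nat_B.$$
\end{definition}

\noindent{\bf Remarks}

- We have $\ov n{\downarrow}\simeq\ov n$, and a retract of a retract is a retract.

- If the context gives a term of type $B$, then each type that ends with $B$ is inhabited, by a constant function.

- If $U$ is inhabited, then $V$ is a retract of $U\f V$. More generally, inhabited types can be inserted anywhere in a list of arguments: $I$ ignores the new arguments and $J$ supplies them.

- Addition and multiplication are represented with the type $\Nat_A^2\f\Nat_A$, for every $A$, by the usual terms.

\begin{definition}\rm
Let $B$ be a type. We add a new type $S_B=B\f(S_B\f B)\f B$, which keeps the system positive. Let $\op{zero}=\la a\,b.a:S_B$ and $\op{succ}=\la u\,a\,b.(b\;u):S_B\f S_B$. The {\em Scott numeral} $\underline n$ is $(\op{succ}^n\;\op{zero})$.
\end{definition}

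\begin{lemma}\label{machine}
Let $\varphi\in\EE$ have $p$ arguments and let $B$ be a type. In some positive extension of the system, $\varphi$ is represented by a term $\la n_1\dots n_p\,s\,z.M$ of type $\Nat_C^p\f\Nat_B$, where $C=U_1\f\dots\f U_j\f B$ and each $U_i$ ends with $B$.
\end{lemma}

\begin{proof}
Take a register machine for $\varphi$, with $m$ registers and instructions numbered $1,\dots,q$. It starts at instruction $1$, with the arguments in the first $p$ registers and $0$ in the others. We add an instruction ``print'' and a final loop, so that the result is the number of prints. For some $k$, the machine halts within $\tau^k(n_1+\dots+n_p)$ steps.

Let $H=B\f\dots\f B\f B$, with $q$ arguments, and $\pi_i=\la y_1\dots y_q.y_i:H$. Let $K=H\f S_B\f\dots\f S_B\f B$, with $m$ copies of $S_B$. Take variables $s:B\f B$, $z:B$, $g:K$ and $\vec x=x_1,\dots,x_m$ of type $S_B$. We write $\vec x[j:=P]$ for the list where $x_j$ is replaced by $P$. To instruction $i$ we associate a term $P_i:B$.
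\begin{itemize}
\item Increment register $j$ and go to $i'$: $P_i=(g\;\pi_{i'}\;\vec x[j:=(\op{succ}\;x_j)])$.
\item If register $j$ is $0$ go to $i'$, else decrement it and go to $i''$:\\
$P_i=(x_j\;(g\;\pi_{i'}\;\vec x)\;\la y.(g\;\pi_{i''}\;\vec x[j:=y]))$.
\item Print and go to $i'$: $P_i=(s\;(g\;\pi_{i'}\;\vec x))$.
\item Halt: $P_i=z$.
\end{itemize}
Let $\op{Run}=\la g\,c\,\vec x.(c\;P_1\dots P_q):K\f K$ and $\op{Stop}=\la c\,\vec x.z:K$. By induction on $t$,
\begin{equation}\label{run}
(\ov t\;\op{Run}\;\op{Stop}\;\pi_i\;\underline{a_1}\dots\underline{a_m})\simeq(s^r\;z),
\end{equation}
where $r$ is the number of prints in the first $t$ steps from instruction $i$ with the registers $a_1,\dots,a_m$.

To load the arguments, let $L_j=\la g\,c\,\vec x.(g\;c\;\vec x[j:=(\op{succ}\;x_j)]):K\f K$. Then $(\ov n\;L_j\;g\;c\;\vec x)\simeq(g\;c\;\vec x[j:=(\op{succ}^n\;x_j)])$.

Let $C$ be obtained from $K$ by applying $k$ times the operation $\sharp$. Each application puts in front of a type three arguments that end with this type. So $C$ has the required form and, in the presence of $z$, $K$ is a retract of $C$. For variables $n_1,\dots,n_p:\Nat_C$, let $N=(\op{Tow}^k\;(n_1+\dots+n_p)):\Nat_K$ and
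$$M=\big(n_1{\downarrow}\;L_1\;(\dots(n_p{\downarrow}\;L_p\;(N\;\op{Run}\;\op{Stop}))\dots)\;\pi_1\;\op{zero}\dots\op{zero}\big):B.$$
The result follows from lemma \ref{tow} and (\ref{run}). \qed
\end{proof}

\begin{theorem}\label{main}
Let $o$ be an atom. The following properties of a function $\varphi$ are equivalent.
\begin{enumerate}
\item $\varphi\in\EE$.
\item $\varphi$ is representable.
\item In some positive system there is a closed term $F$ of type $\Nat_C^p\f\Nat_o$, for some $C$, such that $(F\;\ov{n_1}\dots\ov{n_p})\tr^*\ov{\varphi(n_1,\dots,n_p)}$ for all $n_1,\dots,n_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and take $F$ from lemma \ref{machine} with $B=o$. The $\beta$-normal form of $(F\;\ov{n_1}\dots\ov{n_p})$ is $\la s\,z.N$, where $N$ is a normal term of type $o$ in the context $s:o\f o,\ z:o$. So it is a numeral. Distinct numerals are not $\beta\eta$-equal, and (3) follows. Clearly (3) implies (2).

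Assume (2), and let $n=n_1+\dots+n_p$. The terms $(F\;\ov{n_1}\dots\ov{n_p})$ have size $O(n+1)$ and are all typed in one system, of height $h$ say. By theorem \ref{upper}, they are normalized in at most $T^h(O(n+1))$ steps, each of which at most squares the size. The value of $\varphi$ is read on the $\beta\eta$-normal form. This computation takes at most $\tau^k(n)$ steps for some $k$, so $\varphi\in\EE$. \qed
\end{proof}

\noindent{\bf Remark}

No single finite set of equations represents the whole of $\EE$. Fix a system of height $h_0$ and enlarge it only by non-recursive arrows. For $k>h_0$, the components of a type of rank $k$ have smaller ranks. We may then label the abstractions by $0$ and the applications by $1$. This labelling is correct, and one use of lemma \ref{round} eliminates the rank $k$. So each representable function is bounded by $T^{h_0}\circ\psi$ for some elementary $\psi$, and $T^{h_0+1}$ is not representable.

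\medskip

The class $\mathbf{F}_4$ of \cite{Schm} consists of the problems decidable in time $W(\psi(n))$ for some $\psi\in\EE$. Completeness for this class is meant under many-one reductions in $\EE$.

\begin{theorem}\label{conv}
Deciding whether two terms, given with their typings in a positive system, are $\beta$-convertible is $\mathbf{F}_4$-complete.
\end{theorem}

\begin{proof}
By theorem \ref{length}, the normal forms can be computed and compared in time $W(O(n))$. Conversely, take a problem in $\mathbf{F}_4$, with instances coded by integers. There are a register machine and a function $k\in\EE$ such that, on the input $w$, the machine halts within $\tau^{k(w)}(0)$ steps, after one print if $w$ is a positive instance and none otherwise. With the notations of lemma \ref{machine} for $B=o$, consider
$$\la s\,z.\big((\op{Tow}^{k(w)}\;\ov0)\;\op{Run}\;\op{Stop}\;\pi_1\;\underline w\;\op{zero}\dots\op{zero}\big):\Nat_o.$$
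This term and its typing are computed from $w$ by a function of $\EE$. Its $\beta$-normal form is a numeral, as in theorem \ref{main}. By (\ref{run}), this numeral is $\ov1$ iff $w$ is a positive instance. \qed
\end{proof}

\section{What if the arguments and the result have the same type?}\label{s6}

We now consider the type $\Nat_X^p\f\Nat_X$, where $X$ is recursive. Terms of this type can be composed and iterated freely. We show that their computations can still be as long as before, but that their results are small.

The reason is again given by the labels. We put a label on each application of the successor $s$, so that the labels increase along $(s^m\;z)$. Then $m$ is at most the number of available labels, and this number is polynomial.

\begin{lemma}\label{poly}
Let $X$ be recursive and let $F:\Nat_X^p\f\Nat_X$ represent $\varphi$. Then $\varphi$ is bounded by a polynomial.
\end{lemma}

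\begin{proof}
{\em The shape of $F$.} Let $\mathcal X$ be the set of types that can be reached from $X$. We have $X\f X\notin\mathcal X$. Otherwise a path from $X$ to $X\f X$ could be closed either by a left step or by a right step, and one of these closed paths would be odd. It follows that $\Nat_X\notin\mathcal X$.

Let $M_0$ be the $\beta$-normal form of $(F\;y_1\dots y_p\;s\;z)$, where $y_i:\Nat_X$, $s:X\f X$ and $z:X$ are variables. In a normal application, the type of the function is reached from the type of the head variable by right steps. So $M_0$ is generated by the grammar
$$M::=x\mid\la x.M\mid(M\;M)\mid(G\;M),\qquad G::=s\mid\la x.M\mid(y_i\;G),$$
where the terms $M$ and the variables $x$ have types in $\mathcal X$, and the terms $G$ have type $X\f X$.

\smallskip
{\em Unfolding the arguments.} Fix $n_1,\dots,n_p\leq n$, with $n\geq1$. We define terms $M^*$ and contexts $G^*\langle\ \rangle$, avoiding the capture of variables. The operation $*$ commutes with the first three constructions, and
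$$
\begin{array}{ll}
(G\;M)^*=G^*\langle M^*\rangle,&s^*\langle Q\rangle=(s\;Q),\\
(\la x.M)^*\langle Q\rangle=((\la x.M^*)\;Q),\quad&(y_i\;G)^*\langle Q\rangle=G^*\langle\dots G^*\langle Q\rangle\dots\rangle\ \ (n_i\mbox{ times}).
\end{array}
$$
Let $j(P)$ be the number of occurrences of the $y_i$ in $P$. A simultaneous induction gives
$$\cxty(M^*)\leq\cxty(M)\,n^{j(M)},\qquad\cxty(G^*\langle Q\rangle)\leq\cxty(Q)+(\cxty(G)+1)\,n^{j(G)}.$$
Moreover $M_0[\vec y:=\vec{\ov n}]\tr^*M_0^*$. Thus $M_0^*\simeq(s^m\;z)$ for $m=\varphi(n_1,\dots,n_p)$. It is enough to show that $m\leq\cxty(M_0^*)$.

\smallskip
{\em The labels.} In $M_0^*$, the terms of type $X\f X$ occur only in sub-terms $(s\;Q)$, which we call {\em marks}, and $((\la x.P)\;Q)$, which we call {\em lets}. We regard each mark and each let as a single node. All the other abstractions and applications have their main type in $\mathcal X$. These properties are preserved by $\beta$-reduction, since no bound variable has type $X\f X$.

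Let $k$ be the rank of $X$ and choose the signs so that $\eps(X)=1$. We extend definition \ref{lab} by labelling also the marks and the lets.
\begin{itemize}
\item A mark $(s\;Q)^c$ has value $c$.
\item A let $((\la x.P)\;Q)^c$ has value $\val(P)$, and its variable $x$ has value $c$.
\item In both cases, correctness requires $\val(Q)<c$.
\end{itemize}
Lemma \ref{replace} still holds, with the same proof.

Lemma \ref{line} extends to $M_0^*$. For a mark or a let, we put $Q$ before the node and, for a let, we put $P$ after the node. The label is the position of the node. Consider a condition imposed by a node $u$ on one of its immediate sub-terms, and let $w$ be the node whose label gives the value of this sub-term. The three facts in the proof of lemma \ref{line} remain true. The only new case is when $w$ is a let outside the sub-term. Then $u\neq w$, because a let imposes no condition on its body. So $u$ is in the body of $w$ and comes after $w$, as required for a type of sign $1$.

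\smallskip
{\em Correctness is preserved by $\beta$-reduction.} For a redex with main type in $\mathcal X$, the rank is at most $k$ and the computation is the one of lemma \ref{crux}(1), without the memories. For a let, we have $\val(Q)<c=\val(x)$. By lemma \ref{replace}, $P[x:=Q]$ is correct and its value is at most $\val(P)$, which is the value of the let. We conclude by lemma \ref{replace} again.

\smallskip
{\em Correctness is preserved by $\eta$-reduction of $\beta$-normal terms.} Such a term contains no let, so an $\eta$-redex $\la x.(P\;x)$ has a type $B\f C\in\mathcal X$, which is also the type of $P$. If this type has rank less than $k$, the redex and $P$ both have value $-\infty$. Otherwise the redex is $\la^ax.(P\;x)^b$ and $B\f C$ is in the class of $X$. Since $X$ is recursive, $B$ or $C$ is also in this class.
\begin{itemize}
\item If $B$ is, then $-a=\val(x)<-b$.
\item If $C$ is, then $b=\val((P\;x)^b)<a$.
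\end{itemize}
In both cases $\val(P)<b<a$, and lemma \ref{replace} applies.

\smallskip
The term $(s^m\;z)$ is obtained from $M_0^*$ by $\beta$-normalization followed by $\eta$-reductions. So it is correct, and the labels of its $m$ marks are strictly increasing from the inside out. They are positions in $M_0^*$, hence $m\leq\cxty(M_0^*)$. \qed
\end{proof}

\begin{lemma}\label{same}
Let $\varphi\in\EE$ be bounded by a polynomial. Then $\varphi$ is represented with the type $\Nat_X^p\f\Nat_X$ for some recursive type $X$.
\end{lemma}

\begin{proof}
Let $o$ be an atom and let $S=S_o$. Lemma \ref{machine}, with $B=S$, gives a term $F:\Nat_C^p\f\Nat_S$ that represents $\varphi$. We can write $C=V_1\f\dots\f V_j\f o$, where each $V_i$ ends with $o$. Add new types such that
$$X=Z\f o,\qquad Z=Y\f o,\qquad Y=S\f V_1\f\dots\f V_j\f X.$$
The system remains positive: give the sign $-1$ to $Z$ and the sign $1$ to the other new types. The type $X$ is recursive.

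The type $Y$ is a retract of $X$, by $I=\la y\,w.(w\;y)$ and $J=\la x\,u\,\vec v\,w.(x\;\la y.(y\;u\;\vec v\;w))$. Take variables $s:X\f X$, $z:X$ and $w:Z$. Since $(z\;w):o$, the types $S$, $Z$ and $V_i$ are inhabited. Therefore $C$ and $S\f X$ are retracts of $Y$, and thus of $X$. Let
$$G=\la g\,u\,w'.\big(u\;(z\;w')\;\la u'.(s\;(g\;u')\;w')\big):(S\f X)\f(S\f X).$$
We have $(G\;g\;\underline0)\simeq z$ and $(G\;g\;\underline{m+1})\simeq(s\;(g\;\underline m))$. By induction on $t$, it follows that $(\ov t\;G\;(\la u.z)\;\underline m)\simeq(s^m\;z)$ for $m\leq t$.

Let $P:\Nat_{S\f X}^p\f\Nat_{S\f X}$ represent a polynomial with natural coefficients that bounds $\varphi$. Then
$$\la n_1\dots n_p\,s\,z\,w.\big((P\;n_1{\downarrow}\dots n_p{\downarrow})\;G\;(\la u.z)\;(F\;n_1{\downarrow}\dots n_p{\downarrow}\;\op{succ}\;\op{zero})\;w\big)$$
has type $\Nat_X^p\f\Nat_X$ and represents $\varphi$. Here the arguments of $P$ are converted to $\Nat_{S\f X}$ and those of $F$ to $\Nat_C$. \qed
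\end{proof}

\begin{theorem}\label{strict}
A function is represented with the type $\Nat_X^p\f\Nat_X$, for some recursive type $X$ of a positive system, iff it is in $\EE$ and is bounded by a polynomial.
\end{theorem}

\begin{proof}
By theorem \ref{main} and lemmas \ref{poly} and \ref{same}. \qed
\end{proof}

For example, the predecessor and division by two are represented in this way, whereas they are not for any simple type $X$ \cite{Zak}. The exponential is not.

\section{Future work}\label{s7}

\begin{itemize}
\item Theorem \ref{main} concerns all the positive systems together. For a fixed set of equations we only have the upper bound given in the remark that follows it. It would be interesting to find the exact class as a function of the nesting depth of the cycles.
\item Lemma \ref{poly} uses the fact that $X$ lies on a cycle, in order to go through $\eta$-reduction. We have not treated the case where $X$ is not itself recursive but has recursive components.
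\item Strong normalization with positive equations also holds for the $\la\mu$-calculus \cite{DN07}. We expect the same bounds there, but the labels have to be adapted to the $\mu$-reduction.
\end{itemize}

\end{document}
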